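\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bd}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\bl}[1]{\langle #1\rangle}

\begin{document}

\title{Generic Long Time Behaviour of the Discrete Volume Preserving Mean Curvature Flow}
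\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that, for $2\le N\le 7$ and for every time step, the discrete volume preserving mean curvature flow in $\R^N$ converges exponentially fast to a single ball for an open and dense set of smooth initial data. This establishes, for the discrete flow in these dimensions, a conjecture of Morini, Ponsiglione and Spadaro. In the flat torus $\T^N$ we show that every discrete flow converges to a critical set of the perimeter, and that for generic initial data the limit is stable. The flows may change topology and need not be unique. The main intermediate result is a uniqueness theorem for the adjoint of the linearized scheme along flows that start from suitably oscillating sets.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{volume preserving mean curvature flow} moves a family of sets with outer normal velocity
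\[
V=\overline H-H,
\]
where $H$ is the mean curvature of the boundary and $\overline H$ is its average. It is the gradient flow of the perimeter at fixed volume and a basic model of coarsening \cite{MS}. Large domains grow at the expense of small ones, and one expects a single domain to survive.

Smooth solutions can collide, pinch off or lose components in finite time. A standard way to continue them is the minimizing movements scheme of \cite{ATW,LS}, which was adapted to the volume constraint in \cite{MSS}. Let the ambient space be $\R^N$ or $\T^N=\R^N/\mathbb Z^N$, and fix a time step $h>0$ and a volume $m>0$, with $m<1$ in the torus. A \emph{discrete flow} starting from a bounded set $E_0$ of finite perimeter and volume $m$ is any sequence $(E_k)_{k\ge0}$ such that $E_k$ solves
\begin{equation}\label{scheme}
\min\Big\{P(F)+\frac1h\mathcal D(F,E)\ :\ |F|=m\Big\},\qquad \mathcal D(F,E):=\int_{F\triangle E}\dist(x,\bd E)\ud x,
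\end{equation}
with $E=E_{k-1}$. The limits of discrete flows as $h\to0$ are called \emph{flat flows}.

Convergence to one ball is classical for convex and for nearly spherical initial sets \cite{Hui,ES}. For general data in $\R^N$, Morini, Ponsiglione and Spadaro proved the following.

\begin{theorem*}[\cite{MPS}]
Every discrete flow in $\R^N$ converges, exponentially fast in $C^r$ for every $r$, to a finite union of balls with equal radii and at positive distance from each other.
\end{theorem*}

Several balls can appear in the limit, for instance because of a symmetry of $E_0$. These limits are unstable, and it is conjectured in the introduction of \cite{MPS} that a generic initial set converges to a single ball. Results on the convergence of flat flows to unions of balls were later obtained in dimensions two and three \cite{JN,JMPS,JMOS}, and the same expectation is voiced in \cite{JMOS}. The periodic problem was studied by De Gennaro and Kubin \cite{DK}. They showed that, for small $h$, discrete flows starting near a strictly stable critical set converge to a translate of it. For $N=2$ they also described the limits of arbitrary discrete flows; see \cite{ADK} for flat flows in $\T^2$. None of these works determines which limits are selected by typical initial data far from equilibrium.

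In this paper we prove the conjecture for the discrete flow in all the dimensions in which the regularity theory for \eqref{scheme} excludes singular points. Let $\mathcal S_m$ be the space of bounded open sets with $C^\infty$ boundary and volume $m$. We give it the $C^\infty$ topology: a basic neighbourhood of $E$ consists of the normal deformations of $E$ by functions that are small in $C^r(\bd E)$, for some $r$. This is a Baire space.

\begin{theorem}\label{thm:main}
Let $2\le N\le7$ and $h,m>0$. There is an open and dense set of initial data $E_0\in\mathcal S_m$ such that every discrete flow in $\R^N$ starting from $E_0$ converges to a single ball, exponentially fast in $C^r$ for every $r$.
\end{theorem}

The torus has many more critical sets, and stability takes the place of connectedness. A \emph{critical set} is a smooth set whose boundary has constant mean curvature. It is \emph{stable} if
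\[
\delta^2P(E)[\varphi]:=\int_{\bd E}\big(|\nabla\varphi|^2-|A|^2\varphi^2\big)\ge0\qquad\text{whenever}\quad\int_{\bd E}\varphi=0,
\]
where $A$ is the second fundamental form, and \emph{unstable} otherwise.

\begin{theorem}\label{thm:torus}
Let $2\le N\le 7$, $h>0$ and $m\in(0,1)$.
\begin{itemize}
\item[i)] Every discrete flow in $\T^N$ converges to a critical set, in $C^r$ for every $r$.
\item[ii)] There is a residual set of initial data $E_0\in\mathcal S_m$ such that the limit of every discrete flow starting from $E_0$ is stable. In particular, the boundary of the limit is connected or is a union of parallel flat tori. For $N=2$ the limit is one disc, the complement of one disc, or a union of parallel lamellae.
\end{itemize}
\end{theorem}

Part i) is an application of the \L ojasiewicz--Simon inequality. The substance of the paper is Theorem~\ref{thm:main} and part ii). In these statements $h$ need not be small, and nothing is assumed about the perimeter, the topology or the subsequent evolution of $E_0$. We stress that $h$ is fixed and that our arguments are not uniform as $h\to0$. The conjecture for flat flows is not addressed here, and neither is the case $N\ge8$.

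\subsection{Comments about the proof of the main results}

Near an unstable critical set, the sets whose flow stays nearby lie in a centre-stable manifold of positive codimension. For the use of this principle in mean curvature flow see \cite{CM}. The difficulty is global: the earlier steps of the flow must not send an open set of data into that manifold. For smooth parabolic flows this follows from backward uniqueness for the adjoint equation.

For the scheme \eqref{scheme}, backward uniqueness can fail. The boundary of $E_{k+1}$ feels $E_k$ only through the nearest point projection onto $\bd E_k$. During a change of topology, a segment normal to $\bd E_k$ may cross several sheets of $\bd E_{k+1}$. The contributions of these sheets to the adjoint equation can then cancel, and the linearized step has an infinite dimensional cokernel. Moreover, the step is multivalued, its minimizers may be degenerate, and the distance function is not differentiable on the cut locus.

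Our main observation is that cancellation is impossible if $\bd E_k$ has finite regularity and oscillates at small scales in every direction. For $N\ge3$ each sheet responds to an oscillation of frequency $\omega$ through the inverse of its own Laplacian. The response is a rational function of $\omega$ whose double pole is shared by no other sheet (Section~\ref{sec:adjoint}). For $N=2$ there are no such poles. We separate the sheets instead by a computation with Lie brackets, in the spirit of nonlinear observability \cite{Sus} (Section~\ref{sec:two}).

In Section~\ref{sec:rough} we construct initial sets with such oscillations, and we show that the oscillations are inherited by a dense open part of every $\bd E_k$. These sets are only a tool. The data we want to exclude form a countable union of sets that are closed in $C^2$, so an open set of smooth bad data would produce oscillating bad data.

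In Section~\ref{sec:conv} we conclude with a transversality argument modelled on the Sard--Smale theorem \cite{Sma}. It is applied to whole trajectories, so it needs neither uniqueness nor nondegeneracy of the minimizers. The missing differentiability is recovered at a Baire generic trajectory.

\section{Preliminaries}\label{sec:prelim}

Throughout, $2\le N\le7$ and $n=N-1$. The signed distance $\sd_E$ is negative in $E$, $\nu$ is the outer normal, $A=D\nu$ and $H=\operatorname{tr}A$. Local computations in the torus are made on lifts to $\R^N$. For a discrete flow we write $\Sigma_k=\bd E_k$, and $\nu_k$, $A_k$, $H_k$ for its normal and curvatures.

\subsection{The discrete flow}

The following facts combine \cite[Propositions 2.2 and 2.3]{MPS} (see \cite[Section 4.1]{DK} for the torus) with the regularity theory for $\Lambda$-minimizers \cite[Part III]{Mag} and elliptic estimates.

\begin{prop}\label{prop:known}
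Let $E$ be bounded, with $|E|=m$ and $P(E)\le M$. Then \eqref{scheme} has solutions. Each solution $F$ satisfies $P(F)+\mathcal D(F,E)/h\le P(E)$, lies within distance $C(h,m,M,N)$ of $E$, has a boundary of class $W^{3,p}$ for all $p<\infty$, and satisfies
\begin{equation}\label{EL}
H_F+\frac{\sd_E}h=\lambda\quad\text{on }\bd F
\end{equation}
for a constant $\lambda$ with $|\lambda|\le C(h,m,M,N)$. As $E$ varies, the solutions contained in a fixed bounded set form a precompact family in $C^{2,\alpha}$, for every $\alpha<1$.
\end{prop}

Since $\mathcal D(F,E)=\int_F\sd_E-\int_E\sd_E$, minimality passes to the limit. Hence, if $E_0^l\to E_0$ in $C^1$, any sequence of flows starting from the sets $E_0^l$ has a subsequence that converges term by term to a flow starting from $E_0$. In the same way, the limit of a convergent flow solves \eqref{scheme} with itself as datum, and so it is a critical set.

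\subsection{The distance function}

Let $\Sigma=\bd E$ be of class $C^2$. A \emph{foot} of a point $x$ is a nearest point $y\in\Sigma$. Then $x=y+\sd_E(x)\nu(y)$ and $I+\sd_E(x)A(y)\ge0$. The foot is \emph{focal} if this matrix is singular. We denote by $\Cut(E)$ the set of points that have several feet or a focal foot. It is closed and disjoint from $\Sigma$, and it contains no interior point of a segment joining a point to one of its feet.

A non-focal foot $y$ of $x$ defines near $x$ a \emph{local branch} of the signed distance and of the projection $\pi$, obtained by using only the points of $\Sigma$ near $y$. If $\Sigma$ is $C^\sigma$ near $y$, these are of class $C^\sigma$ and $C^{\sigma-1}$ respectively, and the gradient of the former is $\nu\circ\pi$. Outside $\Cut(E)$ the branch coincides with $\sd_E$.

\subsection{Blow-ups}

Let $\sigma>0$ be non-integer. A function $g$ defined near $0\in\R^d$ has an \emph{expansion of order $\sigma$} if $g=Q+O(|x|^\sigma)$ for a polynomial $Q$ of degree less than $\sigma$. Given a sequence of scales $r_l\to0$, its \emph{blow-up} is the locally uniform limit
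\[
\bl g_\sigma(z):=\lim_{l\to\infty}r_l^{-\sigma}(g-Q)(r_lz).
\]
Blow-ups are always considered modulo polynomials. If $g\in C^\sigma$, the limit exists along a subsequence, with convergence of the derivatives of order less than $\sigma$. We pass to subsequences without mention. Taylor's formula gives the following rules.
\begin{itemize}
\item If $g$ has an expansion of some order larger than $\sigma$, then $\bl g_\sigma=0$.
\item If $\sigma>1$ and $g,\Phi\in C^\sigma$, then $\bl{Dg}_{\sigma-1}=D\bl g_\sigma$ and
\[
\bl{\Phi\circ g}_\sigma=\bl\Phi_\sigma\circ Dg(0)+D\Phi(g(0))\bl g_\sigma .
\]
\end{itemize}
We also use three classical facts. First, if $\omega\ne0$, $p$ is a complex polynomial and $\operatorname{Re}(p(z)e^{i\omega\cdot z})$ is a polynomial, then $p=0$. Second, let $a$ be a constant positive definite matrix. If $v$ has polynomial growth and $a^{il}\bd_{il}v$ is a polynomial, then $v$ is a polynomial. Third (see \cite{CZ}),
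\begin{equation}\label{pointwise}
\text{if $a^{il}\bd_{il}v$ has an expansion of order $\sigma$, then $v$ has one of order $\sigma+2$.}
\end{equation}
In the situation of \eqref{pointwise} the rescalings of $v$ are locally bounded in $W^{2,p}$, so they converge along a subsequence.

The blow-up $\bl\Sigma_\sigma$ of a $C^\sigma$ boundary at a point $y$ is the blow-up of the function that describes it as a graph over $T_y\Sigma$. By the chain rule it equals $(\nu\cdot\bl Y_\sigma)\circ(DY)^{-1}$ for any $C^\sigma$ parametrization $Y$.

\begin{defin}
A $C^\sigma$ boundary $\Sigma$ is \emph{rough} at $y$ if, for each $\omega$ in a dense subset of $T_y\Sigma\setminus\{0\}$, there are a sequence of scales and $\beta\in\mathbb C\setminus\{0\}$ such that $\bl\Sigma_\sigma(z)=\operatorname{Re}(\beta e^{i\omega\cdot z})$.
\end{defin}

Real parts are omitted from now on. A boundary that is rough at $y$ is not of class $C^{\sigma'}$ near $y$ for any $\sigma'>\sigma$.

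\begin{lemma}\label{lem:step}
Let $\sigma>3$, let $\Sigma$ be $C^\sigma$ near $0$ with $\nu(0)=e_N$, and let $0$ be a non-focal foot of $x_0=de_N$. Let $\mathsf d$ be the corresponding branch of the distance. Let $S$ be a $C^2$ hypersurface through $x_0$, given as a graph $x_N=u(x')$, on which $H_S+\mathsf d/h$ is constant. Then $u\in C^{\sigma+2}$. If $\bl\Sigma_\sigma=\beta e^{i\omega\cdot z}$, with $\beta\in\mathbb C$ and $\omega\neq0$, then
\begin{equation}\label{step}
\bl{\mathsf d}_\sigma=-\beta e^{i\zeta\cdot z'},\qquad \bl u_{\sigma+2}=\frac{\varepsilon\beta e^{i\zeta\cdot z'}}{h\,a(\zeta,\zeta)},\qquad \zeta:=(I+dA(0))^{-1}\omega .
\end{equation}
Here $\varepsilon$ is the sign of $\nu_S\cdot e_N$ and $a=a(\nabla u(0))$, where $a(q)$ is the Hessian of $\sqrt{1+|q|^2}$. In particular, $S$ is rough at $x_0$ if $\Sigma$ is rough at $0$, and $\bl S_{\sigma+2}$ vanishes along a sequence if $\bl\Sigma_\sigma$ does.
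\end{lemma}

\begin{proof}
Write $\Sigma$ as the graph of $Q+\rho$, where $Q$ is the Taylor polynomial. The branch of the distance from the graph of $Q$ is smooth near $x_0$. The derivative in $t\in[0,1]$ of the distance from the graph of $Q+t\rho$ is $-\rho(y^t)\,\nu^t\cdot e_N$. Here $\nu^t$ is the normal at the foot, and $y^t=(I+dA(0))^{-1}x'+O(|x-x_0|^2)$ is the horizontal position of the foot. Integrating in $t$ gives the first formula. The function $u$ solves
\[
-\varepsilon\, a^{il}(\nabla u)\bd_{il}u+\mathsf d(x',u)/h=\text{const}.
\]
Schauder theory gives $u\in C^{\sigma+2}$. Blowing up at order $\sigma$ gives $\varepsilon a^{il}\bd_{il}\bl u_{\sigma+2}=\bl{\mathsf d}_\sigma/h$, and the second formula follows.
\end{proof}

\section{Discrete flows starting from rough sets}\label{sec:rough}

Fix $\bar E\in\mathcal S_m$ with normal $\bar\nu$, and a non-integer $s>10$. Set $s_k:=s+2k$. For a small function $f$ on $\bd\bar E$, let $\bar E_f$ be the set bounded by $\{p+f(p)\bar\nu(p):p\in\bd\bar E\}$.

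\begin{lemma}\label{lem:f}
There is $f_*\in C^s(\bd\bar E)$, arbitrarily small in $C^{\lfloor s\rfloor}$, such that for every small $g\in C^{\lceil s\rceil}(\bd\bar E)$ the boundary $\Sigma_0$ of $\bar E_{f_*+g}$ has the following properties.
\begin{itemize}
\item[(a)] It is rough at every point.
\item[(b)] For any $y\ne y'$ in $\Sigma_0$ there is a sequence of scales along which $\bl{\Sigma_0}_s$ is a nonzero plane wave at $y$ and vanishes at $y'$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a countable family of smooth cutoffs $\eta$, supported in small balls, such that for any $p\ne p'$ one of them equals $1$ near $p$ and $0$ near $p'$. List the pairs $(\eta_l,\omega_l)$, with $\omega_l\in\mathbb Q^N$, so that each pair occurs infinitely often. Put
\[
f_*=\sum_lf_l,\qquad f_l(p)=\beta_l\Lambda_l^{-s}\eta_l(p)\cos(\Lambda_l\omega_l\cdot p),
\]
where $\Lambda_1$ is large and $\Lambda_{l+1}=(l+1)\Lambda_l$. The number $\beta_l>0$ depends only on the pair, and is so small that $\|f_l\|_{C^j}\le\Lambda_l^{j-s}$ for $j\le\lceil s\rceil$. The series is lacunary, so $f_*\in C^s$.

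Blow up at the scales $1/\Lambda_l$, where $l$ runs through the occurrences of a fixed pair. The earlier terms contribute $O((\Lambda_{l-1}/\Lambda_l)^{\lceil s\rceil-s})$. The later terms contribute $O((\Lambda_l/\Lambda_{l+1})^{s-\lfloor s\rfloor})$. The function $g$ contributes nothing in the limit. At a point near which $\eta_l=1$, the term $f_l$ gives a plane wave whose frequency is the tangential part of $\omega_l$. At a point near which $\eta_l=0$ it gives zero.
\end{proof}

\emph{For the rest of this section, and in Sections~\ref{sec:adjoint} and~\ref{sec:two}, $(E_k)$ is a discrete flow which converges in $C^2$ and whose initial boundary $\Sigma_0$ is of class $C^s$ and satisfies (a) and (b).}

For $x\in\Sigma_k$ let $\pi_k(x)\in\Sigma_{k-1}$ be a foot of $x$, chosen in a Borel way, and let $\theta_k(x):=\nu_{k-1}(\pi_k(x))$. We define the \emph{regular points} by $\Reg_0:=\Sigma_0$ and
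\[
\Reg_k:=\{x\in\Sigma_k\setminus\Cut(E_{k-1})\ :\ \nu_k(x)\cdot\theta_k(x)\ne0,\ \pi_k(x)\in\Reg_{k-1}\}.
\]
These sets are relatively open. By Lemma~\ref{lem:step} and induction, $\Reg_k$ is of class $C^{s_k}$ and is rough at every point. On $\Reg_k$ the map $\pi_k$ is a local diffeomorphism of class $C^{s_{k-1}-1}$. The images of a regular point under the successive projections are called its \emph{ancestors}.

\begin{lemma}\label{lem:reg}
For every $k\ge1$, the set $\Sigma_k\cap\Cut(E_{k-1})$ is nowhere dense in $\Sigma_k$, and $\Reg_k$ is dense in $\Sigma_k$.
\end{lemma}

\begin{proof}
We argue by induction, assuming that $\Reg_{k-1}$ is dense. Write $\delta=\dist(\cdot,\Sigma_{k-1})$. Let $\mathcal T$ be the closed set of points $x\in\Sigma_k$ that have a foot $y$ with $\nu_{k-1}(y)\cdot\nu_k(x)=0$. All interiors below are relative to $\Sigma_k$.

\textbf{Step 1.} ($\mathcal T$ has empty interior) Suppose that $\mathcal T$ contains an open set $S$. We may assume $\delta>0$ on $S$, since the normals are parallel on any open piece shared by $\Sigma_k$ and $\Sigma_{k-1}$. Starting from a point of $S$, move a distance $t$ towards a foot as in the definition of $\mathcal T$ and project back onto $S$. We travel at most $t+Ct^2$, and $\delta$ drops by at least $t-Ct^2$. Iterating and letting $t\to0$, we find $x\ne x'$ in $S$ with $\delta(x)-\delta(x')\ge|x-x'|$.

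Thus $x'$ is an interior point of a segment joining $x$ to a foot, and so $x'\notin\Cut(E_{k-1})$. Near $x'$ the field $\nabla\sd_{E_{k-1}}$ is then tangent to $S$. By Lemma~\ref{lem:ruled} in the Appendix, this contradicts \eqref{EL}.

\textbf{Step 2.} (Focal points) Let $\mathcal F$ be the closed set of points of $\Sigma_k$ that have a focal foot. The restriction of $\delta$ to $\Sigma_k$ is locally semiconcave where it is positive, hence twice differentiable almost everywhere. Let $x\in\mathcal F$ be a point of twice differentiability, $y$ a focal foot, and $v\ne0$ a vector in the kernel of $I+\sd_{E_{k-1}}(x)A_{k-1}(y)$.

Take $C^2$ curves $x(t)$ in $\Sigma_k$ and $y(t)$ in $\Sigma_{k-1}$ with $x(0)=x$, $y(0)=y$ and $y'(0)=v$. Since $|x-y(t)|^2=\delta(x)^2+o(t^2)$, for every $\Lambda\in\R$ we have
\[
\delta(x(t))^2\le|x(t)-y(\Lambda t)|^2=|x(t)-y|^2-2\Lambda t^2\,x'(0)\cdot v+o(t^2).
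\]
Twice differentiability forces $x'(0)\cdot v=0$. So $v$ is parallel to $\nu_k(x)$, and $x\in\mathcal T$. Hence almost every point of $\mathcal F$ lies in $\mathcal T$. By Step 1, $\mathcal F$ has empty interior.

\textbf{Step 3.} (Points with several feet) Suppose that $\Cut(E_{k-1})$ contains an open set $S\subset\Sigma_k$. By Step 2 we may assume that no point of $S$ has a focal foot. Then $\delta$ is locally the minimum of finitely many branches. By Baire's theorem, after shrinking $S$, two branches satisfy $\mathsf d_1=\mathsf d_2=\sd_{E_{k-1}}$ on $S$, with projections $\pi^1\ne\pi^2$ everywhere. Their gradients are distinct unit vectors with the same tangential part, so both are transversal to $S$. Thus $\pi^1,\pi^2:S\to\Sigma_{k-1}$ are local diffeomorphisms. We shrink $S$ so that both take values in $\Reg_{k-1}$. Then $S$ is of class $C^{s_k}$, and each of its points has two lines of ancestors.

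Suppose that at some point the two ancestors in $\Sigma_0$ are different. By (b) and Lemma~\ref{lem:step}, along some sequence the blow-up of order $s_{k-1}$ of $\mathsf d_1|_S$ is a nonzero wave, while that of $\mathsf d_2|_S$ is zero. This is impossible.

Otherwise, let $l\le k-2$ be the largest level at which the two ancestor maps agree on some open subset of $S$, and call their common value $\gamma$. On a smaller open set, the ancestor maps $\gamma_1,\gamma_2$ at level $l+1$ are everywhere different. They are of class $C^{s_{l+1}-1}=C^{s_l+1}$. Both lie on the normal line to $\Sigma_l$ at $\gamma$, so
\[
\nu_l\circ\gamma=\pm\frac{\gamma_1-\gamma_2}{|\gamma_1-\gamma_2|}\in C^{s_l+1},\qquad \gamma=\gamma_1-(\sd_{E_l}\circ\gamma_1)\,\nu_l\circ\gamma\in C^{s_l}.
\]
As $\gamma$ is a local diffeomorphism, $\nu_l$ is of class $C^{s_l}$ on an open subset of $\Reg_l$. This contradicts roughness, and proves the first assertion.

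Finally, $\pi_k$ is a local diffeomorphism on the dense open set $\Sigma_k\setminus(\Cut(E_{k-1})\cup\mathcal T)$. Since $\Reg_{k-1}$ is dense and open, $\Reg_k$ is dense.
\end{proof}

We also need regularity forward in time. We call $x\in\Sigma_{k+1}$ a \emph{child} of $y\in\Sigma_k$ if $y$ is a foot of $x$. Since the flow converges in $C^2$, there is $K_0$ such that for $k\ge K_0$ the boundary $\Sigma_{k+1}$ avoids $\Cut(E_k)$ and $\pi_{k+1}:\Sigma_{k+1}\to\Sigma_k$ is a $C^1$ diffeomorphism. We define the \emph{good points} by $\Good_k:=\Reg_k$ for $k\ge K_0$, and by
\[
\Good_k:=\{y\in\Reg_k\ :\ \text{all children of $y$ belong to }\Good_{k+1}\}\qquad\text{for }k<K_0.
\]
For every $k$, the children of a good point are good. They are transversal intersections of $\Sigma_{k+1}$ with a compact segment, so they are finitely many, possibly none.

\begin{lemma}\label{lem:good}
The set $\Good_k$ is open and dense in $\Sigma_k$ for every $k\geq0$.
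\end{lemma}

\begin{proof}
We use backward induction from $K_0$. The feet of the points of a compact set form a compact set, so $\Good_k$ is open. A point of $\Reg_k\setminus\Good_k$ belongs to one of the following sets:
\begin{itemize}
\item the set $\pi_{k+1}(\Reg_{k+1}\setminus\Good_{k+1})$, which is meagre by the inductive assumption;
\item the set of critical values of the $C^1$ map $\pi_{k+1}$ on $\Sigma_{k+1}\setminus\Cut(E_k)$, which is $\sigma$-compact and negligible, hence meagre;
\item the closed set of points that have a child in $\Cut(E_k)$.
\end{itemize}
It remains to show that the last set contains no open subset $O$ of $\Reg_k$. Otherwise, after shrinking $O$, each $y\in O$ has a child $x(y)=y+d(y)\nu_k(y)\in\Cut(E_k)$, with $d$ of constant sign. This child is unique on its side of $\Sigma_k$, so by compactness $x(\cdot)$ is continuous. If some $y$ were a non-focal foot of $x(y)$, then $x(\cdot)$ would be injective near $y$. By invariance of domain, $\Sigma_{k+1}\cap\Cut(E_k)$ would have an interior point, against Lemma~\ref{lem:reg}.

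So $-1/d(y)$ is an extreme principal curvature at every $y\in O$. Shrinking $O$, we may assume that its multiplicity is constant, and choose a corresponding unit eigenvector field $v\in C^{s_k-2}$. The function $|x(y)-\cdot|^2$ on $\Sigma_k$ has a minimum at $y$, and its Hessian vanishes on $v$. Its third derivative in the direction $v$ must then vanish, which gives $\nabla A_k(v,v,v)=0$ on $O$. Blowing up this identity at order $s_k-3$ yields $(\omega\cdot v)^3=0$ for a dense set of $\omega$, which is absurd.
\end{proof}

\section{A uniqueness theorem for the adjoint system}\label{sec:adjoint}

For $k\ge1$ we consider on $\Sigma_k$ the operator
\[
L_k:=-\Delta-|A_k|^2+\frac{\nu_k\cdot\theta_k}h .
\]
It is the linearization of \eqref{EL} with respect to normal displacements of $\Sigma_k$, with $E_{k-1}$ fixed. Fix $p>N$, with conjugate exponent $p'$.

\begin{theorem}\label{thm:adjoint}
Let $w_k\in L^{p'}(\Sigma_k)$ and $c_k\in\R$ for $k\ge1$, and let $\psi_k$ be the push-forward of the measure $w_{k+1}\Hn$ under $\pi_{k+1}$. Assume that $\psi_0$ is a constant multiple of $\Hn|_{\Sigma_0}$ and that
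\begin{equation}\label{adjoint}
L_kw_k=\frac{\psi_k}h-c_k\quad\text{on }\Sigma_k\qquad\text{for all }k\ge1,
\end{equation}
when tested with functions in $W^{2,p}(\Sigma_k)$. Then $w_k=0$ and $c_k=0$ for all $k\ge 1$.
\end{theorem}

We first determine the regularity of $w_k$. Near a point of $\Good_k$, the children $x_j=y+d_j\nu_k(y)$ are $C^{s_k-1}$ functions of $y$, and $\psi_k$ has the density
\begin{equation}\label{density}
\psi_k(y)=\sum_j\frac{w_{k+1}(x_j)}{|\nu_{k+1}(x_j)\cdot\nu_k(y)|}\det\big(I+d_jA_k(y)\big).
\end{equation}
Thus $\psi_k$ is locally as regular as $w_{k+1}$, up to the class $C^{s_k-2}$. The coefficients of $L_k$ are of class $C^{s_k-3}$ on $\Reg_k$. Starting from $L^{p'}$, we apply elliptic regularity repeatedly, at all levels at once, and obtain
\begin{equation}\label{wreg}
w_k\in C^{s_k-1}\quad\text{locally on }\Good_k,\qquad\text{for all }k\ge1 .
\end{equation}
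For $k\ge K_0$, formula \eqref{density} holds on all of $\Sigma_k$, with one child and a bounded weight. The same iteration, now with $L^q$ estimates, shows that $w_k$ is continuous on $\Sigma_k$ for all $k>K_0$.

The key point is that different children cannot cancel each other in \eqref{density}.

\begin{prop}[Non-cancellation]\label{prop:nc}
Let $k\ge0$, and assume \eqref{adjoint}. If $\psi_k$ is constant on $\Good_k$, then $w_{k+1}$ vanishes at every child of every point of $\Good_k$.
\end{prop}

We prove the proposition here for $N\ge3$. The case $N=2$ is treated in Section~\ref{sec:two}.

\begin{proof}[Proof for $N\ge3$]
Set $\sigma=s_k$. Given a base point in $\Good_k$, choose coordinates in which it is the origin and $\nu_k(0)=e_N$. Write $\Sigma_k$ as the graph of $u_0\in C^\sigma$, and put $A=A_k(0)=-D^2u_0(0)$. The children are points $d_je_N$ with distinct $d_j$. Near them, $\Sigma_{k+1}$ consists of graphs of functions $u_j\in C^{\sigma+2}$, with orientation signs $\varepsilon_j$. Define
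\[
G_j=I+\nabla u_j(0)\otimes\nabla u_j(0),\qquad a_j=a(\nabla u_j(0))=\frac{G_j^{-1}}{\sqrt{\det G_j}},\qquad \zeta_j=(I+d_jA)^{-1}\omega .
\]
The positive definite quadratic form $q_j(\omega):=a_j(\zeta_j,\zeta_j)$ is proportional to the inverse of
\[
g_j:=(I+d_jA)G_j(I+d_jA).
\]
When the base point varies, we use an orthonormal frame of class $C^{\sigma-1}$. Then $d_j$, $G_j$ and $a_j$ are $C^{\sigma-1}$ functions of the base point, while $A$ is only $C^{\sigma-2}$. If $\bl{u_0}_\sigma=\beta e^{i\omega\cdot z}$, then
\begin{equation}\label{blA}
\bl A_{\sigma-2}=\omega\otimes\omega\ \beta e^{i\omega\cdot z}.
\end{equation}

\textbf{Step 1.} (The forms $q_j$ are pairwise non-proportional at a dense set of base points) The set where two of them are proportional is closed. Suppose that $g_i=\varrho g_j$ on an open set, with $i\ne j$. Put $M_j=(I+d_jA)G_j$. Blowing up at order $\sigma-2$ and using \eqref{blA}, we get
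\[
\big[\omega\otimes M\omega+M\omega\otimes\omega\big]\beta e^{i\omega\cdot z}=\bl\varrho_{\sigma-2}\,g_j,\qquad M:=d_iM_i-\varrho d_jM_j .
\]
Since $n\ge2$, we can evaluate this on a nonzero vector orthogonal to $\omega$, and we find $\bl\varrho_{\sigma-2}=0$. So $M\omega=0$ for a dense set of $\omega$, that is $d_iM_i=\varrho d_jM_j$. Since $g_j=M_j+d_jM_jA$, the identity $g_i=\varrho g_j$ now gives $M_i=\varrho M_j$. Hence $d_i=d_j$, a contradiction.

From now on we work in the dense open set where the forms are pairwise non-proportional. Fix a base point and a sequence of scales with $\bl{u_0}_\sigma=\beta e^{i\omega\cdot z}$, $\beta\ne0$.

\textbf{Step 2.} (The response of one sheet) We drop the index $j$. Let $\mu=w_{k+1}\sqrt{1+|\nabla u|^2}$, a function of $x'$ of class $C^{\sigma+1}$ by \eqref{wreg}. A vertical variation $v$ of the graph corresponds to the normal displacement $\varepsilon v/\sqrt{1+|\nabla u|^2}$. The corresponding variation of \eqref{EL} is $-\varepsilon\operatorname{div}(a(\nabla u)\nabla v)+(\bd_N\sd_{E_k})v/h$. Therefore \eqref{adjoint} at level $k+1$ reads
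\begin{equation}\label{mu}
-\operatorname{div}\big(a(\nabla u)\nabla\mu\big)+\frac\varepsilon h\,(\bd_N\sd_{E_k})(x',u)\,\mu=\Psi(x',D^2u).
\end{equation}
Here $\Psi=\psi_{k+1}/h-c_{k+1}$. By \eqref{density} at level $k+1$, it is a polynomial in $D^2u$ with coefficients of class $C^{\sigma+1}$.

Let $b(x')$ be the horizontal part of $\nabla\sd_{E_k}$ at $(x',u(x'))$. Then $b\in C^{\sigma-1}$, $b(0)=0$ and $Db(0)=\mathsf N:=A(I+dA)^{-1}$. By \eqref{step}, $\bl b_{\sigma-1}=-i\zeta\beta e^{i\zeta\cdot z}$. Because $b(0)=0$, the function $\bd_N\sd_{E_k}=\sqrt{1-|b|^2}$ has at the origin an expansion of order $\sigma$, and
\[
\bl{\bd_N\sd_{E_k}}_\sigma=-(\mathsf Nz)\cdot\bl b_{\sigma-1}=i(\mathsf N\zeta\cdot z)\,\beta e^{i\zeta\cdot z}.
\]
Likewise $(a^{il}(\nabla u)-a^{il})\bd_{il}\mu$ has an expansion of order $\sigma$, since its first factor vanishes at the origin. All the other terms of \eqref{mu}, except $a^{il}\bd_{il}\mu$, are of class $C^\sigma$. By \eqref{pointwise}, $\mu$ has an expansion of order $\sigma+2$. In particular $\bl\mu_{\sigma+1}=0$.

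We now blow up \eqref{mu} at order $\sigma$. The term $(a^{il}(\nabla u)-a^{il})\bd_{il}\mu$ gives no contribution, because $\bl{D^2\mu}_{\sigma-1}=0$. The terms $\Psi(x',D^2u)$ and $\bd_i(a^{il}(\nabla u))\bd_l\mu$ give a linear expression in $D^2\bl u_{\sigma+2}$. By \eqref{step},
\[
-a^{il}\bd_{il}\bl\mu_{\sigma+2}=\Big(\frac{B(\zeta,\zeta)}{a(\zeta,\zeta)}-\frac{i\varepsilon\mu(0)}h\,\mathsf N\zeta\cdot z\Big)\beta e^{i\zeta\cdot z}.
\]
Here $B$ is a real quadratic form whose coefficients are smooth functions of the values at $0$ of $\nabla u$, $\nabla\mu$ and $\bd\Psi/\bd(D^2u)$. In particular, $B$ is a $C^{\sigma-1}$ function of the base point. Solving the equation, we obtain
\begin{equation}\label{blmu}
\bl\mu_{\sigma+2}=\Big(\frac{\widetilde B(\zeta,\zeta)}{a(\zeta,\zeta)^2}-\frac{i\varepsilon\mu(0)}h\,\frac{\mathsf N\zeta\cdot z}{a(\zeta,\zeta)}\Big)\beta e^{i\zeta\cdot z},
\end{equation}
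where
\[
\widetilde B(\zeta,\zeta):=B(\zeta,\zeta)+\frac{2\varepsilon\mu(0)}h\,a(\zeta,\mathsf N\zeta).
\]

\textbf{Step 3.} (Separation of the sheets) The normal line at $(y,u_0(y))$ meets the $j$-th sheet at the horizontal position $x_j(y)$ defined by
\[
x_j=y-\big(u_j(x_j)-u_0(y)\big)\nabla u_0(y).
\]
In particular $Dx_j(0)=I+d_jA$. The assumption $\psi_k=c$ means that
\begin{equation}\label{relation}
\sum_j\mu_j(x_j(y))\det Dx_j(y)-c\sqrt{1+|\nabla u_0(y)|^2}=0 .
\end{equation}
Let $\rho_0$, $\rho_j$ and $\tilde\rho_j$ be the remainders in the expansions of $u_0$, $u_j$ and $\mu_j$, of orders $\sigma$, $\sigma+2$ and $\sigma+2$. Linearize \eqref{relation} around the polynomial parts. Up to a smooth function and an error $O(|y|^{2\sigma-4})=o(|y|^{\sigma+2})$, its left-hand side is
\[
\mathscr D\rho_0+\sum_j\mathscr D_j\rho_j+\sum_j\tilde\rho_j(x_j(y))\det Dx_j(y).
\]
Here $\mathscr D$ is a linear differential operator of order two. Each $\mathscr D_j$ is one of order one, followed by a smooth change of variables. These operators have smooth coefficients and do not depend on $\omega$ or on the scales. Since $u_j$ enters $x_j$ multiplied by $\nabla u_0=O(|y|)$, the leading coefficients of $\mathscr D_j$ vanish at the origin. Hence $\mathscr D_j\rho_j=O(|y|^{\sigma+2})$. By \eqref{step}, its blow-up is $\beta e^{i\omega\cdot z}/q_j(\omega)$ times a polynomial in $(z,\omega)$.

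Expand the coefficients of $\mathscr D$ at the origin, and give the monomial $y^\alpha\bd^\gamma$ the weight $|\alpha|-|\gamma|$. Suppose that the lowest weight that occurs is $\ell<2$. Blowing up \eqref{relation} at order $\sigma+\ell$ shows that the part of weight $\ell$ annihilates $e^{i\omega\cdot z}$ for a dense set of $\omega$. It is then zero, a contradiction. So all weights are at least $2$, and we may blow up \eqref{relation} at order $\sigma+2$. The result is $\beta e^{i\omega\cdot z}$ times a polynomial in $z$, which must vanish. By \eqref{blmu}, its value at $z=0$ gives
\[
\sum_j\det(I+d_jA)\,\frac{\widetilde B_j(\zeta_j,\zeta_j)}{q_j(\omega)^2}=p_0(\omega)+\sum_j\frac{p_j(\omega)}{q_j(\omega)}
\]
for some polynomials $p_0,p_j$. This holds for a dense set of $\omega$, so it is an identity of rational functions. Non-proportional positive definite quadratic forms are coprime. Therefore $q_j$ divides the $j$-th numerator on the left, that is
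\begin{equation}\label{sheet}
B_j(\eta,\eta)+\frac{2\varepsilon_j\mu_j(0)}h\,a_j(\eta,\mathsf N_j\eta)=\varrho_j\,a_j(\eta,\eta)\qquad\text{for all }\eta\in\R^n,
\end{equation}
for some number $\varrho_j$.

\textbf{Step 4.} (Conclusion) The identity \eqref{sheet} holds on an open set of base points. As functions of the base point, $B_j$, $\mu_j(0)$ and $a_j$ are $C^{\sigma-1}$, while $\mathsf N_j$ and $\varrho_j$ are $C^{\sigma-2}$. By \eqref{blA}, $\bl{\mathsf N_j}_{\sigma-2}=\zeta_j\otimes\zeta_j\,\beta e^{i\omega\cdot z}$. Blowing up \eqref{sheet} at order $\sigma-2$ gives
\[
\frac{2\varepsilon_j\mu_j(0)}h\,a_j(\eta,\zeta_j)\,(\zeta_j\cdot\eta)\,\beta e^{i\omega\cdot z}=\bl{\varrho_j}_{\sigma-2}\,a_j(\eta,\eta).
\]
A nonzero $\eta$ orthogonal to $\zeta_j$ gives $\bl{\varrho_j}_{\sigma-2}=0$. Then $\eta=\zeta_j$ gives $\mu_j(0)=0$. So $w_{k+1}$ vanishes at the children of a dense set of points of $\Good_k$. By continuity it vanishes at the children of all of them.
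\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
Suppose that $\psi_k$ is constant on $\Good_k$, as is the case for $k=0$. By Proposition~\ref{prop:nc}, $w_{k+1}=0$ on $\Reg_{k+1}\cap\pi_{k+1}^{-1}(\Good_k)$. This set is dense by Lemmas~\ref{lem:reg} and~\ref{lem:good}. By \eqref{wreg}, $w_{k+1}=0$ on $\Good_{k+1}$, and then \eqref{adjoint} shows that $\psi_{k+1}$ is constant there. By induction, $w_k=0$ on $\Good_k$ for all $k\ge1$.

For $k>K_0$ the function $w_k$ is continuous, so it vanishes on $\Sigma_k$. If $w_{k+1}=0$, then $L_kw_k=-c_k$, so $w_k$ is continuous and vanishes as well. Backward induction concludes the proof.
\end{proof}

\section{Convergence of the flow}\label{sec:conv}

\subsection{Convergence in the flat torus}

We use the \L ojasiewicz--Simon inequality \cite{Sim}, in the abstract form of \cite{FM}, for the analytic Lagrangian $(u,\lambda)\mapsto P(E_u)-\lambda(|E_u|-m)$. It states that, if $E$ is a critical set of volume $m$, there are $C>0$ and $\vartheta\in(0,1/2]$ such that
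\begin{equation}\label{LS}
|P(E_u)-P(E)|^{1-\vartheta}\le C\|H_{E_u}-\lambda\|_{L^2(\bd E_u)}
\end{equation}
for all $\lambda\in\R$ and all normal deformations $E_u$ of volume $m$ with $u$ small in $C^{2,\alpha}$. The way we apply it is standard for proximal algorithms \cite{AB}.

\begin{proof}[Proof of Theorem \ref{thm:torus} i)]
The perimeters are non-increasing and $\mathcal D(E_k,E_{k-1})\to0$. By Proposition~\ref{prop:known}, consecutive sets become arbitrarily close in $C^{2,\alpha}$. Any limit point $E$ then solves \eqref{scheme} with itself as datum, and so it is a critical set. Put $e_k=P(E_k)-P(E)$, which decreases to $0$.

Suppose that $E_{k-1}$ and $E_k$ are normal graphs over $\bd E$ of functions $u_{k-1},u_k$ that are small in $C^{2,\alpha}$, and let $\delta_k=\|u_k-u_{k-1}\|_{L^2}\le1$. Then $\mathcal D(E_k,E_{k-1})\ge c\delta_k^2$ and $\|\sd_{E_{k-1}}\|_{L^2(\Sigma_k)}\le C\delta_k$. By minimality, \eqref{EL} and \eqref{LS},
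\[
e_{k-1}-e_k\ge c\delta_k^2,\qquad e_k^{1-\vartheta}\le C\delta_k .
\]
Hence $t^{1-\vartheta}\le C\delta_k$ for $t\in[e_k,e_k+c\delta_k^2]$. Integrating $t^{\vartheta-1}$ over this interval gives
\[
\delta_k\le C\big(e_{k-1}^\vartheta-e_k^\vartheta\big).
\]
Start from a large index at which the flow is very close to $E$, and sum this inequality. The flow stays close to $E$ in $L^1$, and therefore, by compactness, in $C^{2,\alpha}$. So the inequality holds at all later steps, and $E_k\to E$. Finally, by \eqref{EL} and Schauder estimates, a $C^{r,\alpha}$ bound on $u_{k-1}$ gives a $C^{r+2,\alpha}$ bound on $u_k$ for large $k$. This yields convergence in every $C^r$.
\end{proof}

\subsection{Generic flows avoid unstable sets}

We now know that every discrete flow converges, both in $\R^N$ and in $\T^N$. Instability is an open condition in $C^2$. So every unstable critical set has a closed bounded $C^2$-neighbourhood $\mathcal N$ in which all critical sets are unstable. Given such an $\mathcal N$ and $K\ge1$, call a flow \emph{trapped} if $E_k\in\mathcal N$ for all $k\ge K$. Let $\mathcal B(\mathcal N,K)$ be the family of $C^2$ sets of volume $m$ from which some trapped flow starts. By the remark after Proposition~\ref{prop:known}, this family is closed in $C^2$.

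\begin{prop}\label{prop:avoid}
The set $\mathcal B(\mathcal N,K)\cap\mathcal S_m$ has empty interior in $\mathcal S_m$.
\end{prop}

\begin{proof}
Suppose that $\bar E$ is an interior point. Then, for some $r\ge2$, the family $\mathcal B(\mathcal N,K)$ contains all smooth sets $\bar E_f$ of volume $m$ with $f$ small in $C^r$. Being closed, it contains all such sets with $f$ only of class $C^r$.

Choose a non-integer $s>\max\{r,10\}$ and $f_*$ as in Lemma~\ref{lem:f}. Let $\mathcal X$ be a small open ball in the separable Banach space $X$ of functions in $C^{\lceil s\rceil}(\bd\bar E)$ with zero mean. For $g\in\mathcal X$ let $E_0(g)=\bar E_{f_*+g+t(g)}$, where the constant $t(g)$ is determined by $|E_0(g)|=m$. The function $t$ is of class $C^1$. Every $E_0(g)$ satisfies (a) and (b) and belongs to $\mathcal B(\mathcal N,K)$.

Let $\mathcal Z$ be the space of pairs $z=(g,(E_k))$, where $g\in\mathcal X$ and $(E_k)$ is a trapped flow starting from $E_0(g)$. We use the norm topology for $g$ and the $L^1$ topology for each $E_k$; on the sets $E_k$, $k\geq1$, the latter is equivalent to the $C^2$ topology. By Proposition~\ref{prop:known}, $\mathcal Z$ is a Polish space and its projection onto $\mathcal X$ is proper. By assumption, the projection is surjective. We shall prove the following claim.

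\smallskip
\emph{Every nonempty closed set $\mathcal Z'\subset\mathcal Z$ has a nonempty relatively open subset whose projection is nowhere dense in $\mathcal X$.}
\smallskip

To see that this suffices, let $\mathcal O$ be the union of all open subsets of $\mathcal Z$ with meagre projection. By separability, $\mathcal O$ has meagre projection. If $\mathcal Z\setminus\mathcal O$ were nonempty, the claim would allow us to enlarge $\mathcal O$. So $\mathcal O=\mathcal Z$, and $\mathcal X$ is meagre in itself, which is absurd.

\textbf{Step 1.} (Choice of a base flow) Since all flows converge, the map from $z\in\mathcal Z'$ to the sequence $(E_k)$, with the distance $\sup_k|E_k\triangle E_k'|$, is a pointwise limit of continuous maps. Indeed, it is the limit of the maps obtained by stopping the flows at step $j$. Next, for $k\ge1$ and for closed balls $B$ in a countable basis, the functions
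\[
m_{k,B}(z):=\Hn\big(\{x\in\Sigma_k\ :\ x\text{ has a foot in }\Sigma_{k-1}\cap B\}\big)
\]
are upper semicontinuous. By Baire's theorem \cite[Section 24.B]{Kec}, there is a point $z^0\in\mathcal Z'$ at which all these maps, restricted to $\mathcal Z'$, are continuous. From now on $\Sigma_k$, $\pi_k$ and $L_k$ refer to $z^0$, and $E_\infty$ is the limit of this flow. It is an unstable critical set.

By compactness, if $z\to z^0$ in $\mathcal Z'$, then $E_k^z\to E_k$ in $C^2$, uniformly in $k$. We write $\bd E_k^z$ as the normal graph $x_k^z(q)=q+u_k^z(q)n_k(q)$ over a fixed smooth hypersurface $M_k$ close to $\Sigma_k$. We take $M_0=\bd\bar E$, and $M_k=\bd E_\infty$ for large $k$. We identify $M_k$ with $\Sigma_k$ through $x_k^{z^0}$.

Let $U_B(z)$ be the set of $q\in M_k$ such that $x_k^z(q)$ has a foot in $B$. If $z_l\to z^0$, then $\limsup_lU_B(z_l)\subset U_B(z^0)$. Together with the continuity of $m_{k,B}$, this gives $\Hn(U_B(z^0)\setminus U_B(z_l))\to0$. Covering $\Sigma_{k-1}$ by small balls, we conclude that, for each $k$,
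\begin{equation}\label{feet}
\text{the distance from $\pi_k(q)$ to the set of feet of $x_k^z(q)$ tends to $0$ in measure}
\end{equation}
as $z\to z^0$ in $\mathcal Z'$.

\textbf{Step 2.} (Linearization) For $z,z'\in\mathcal Z'$ near $z^0$, let
\[
\xi_k=(u_k^{z'}-u_k^z)n_k,\qquad\varphi_k=\xi_k\cdot\nu_k,\qquad\ell_k=\lambda_k^{z'}-\lambda_k^z,
\]
where $\lambda_k^z$ is the multiplier in \eqref{EL}. We claim that, uniformly in $k\ge1$ as $z,z'\to z^0$,
\begin{equation}\label{lin}
\Big\|L_k\varphi_k-\frac{\varphi_{k-1}\circ\pi_k}h-\ell_k\Big\|_{L^p}+\Big|\int_{\Sigma_k}\varphi_k\Big|\le o(1)\big(\|\varphi_k\|_{W^{2,p}}+\|\varphi_{k-1}\|_{C^1}\big).
\end{equation}
The volume and the mean curvature are smooth functions of $u_k\in W^{2,p}$. Their differentials at $z^0$ are $\int\varphi_k$ and $-\Delta\varphi_k-|A_k|^2\varphi_k+\nabla H_k\cdot\xi_k$. For the distance term we show that, in $L^p$,
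\begin{equation}\label{lindist}
\sd_{E^{z'}_{k-1}}(x_k^{z'})-\sd_{E^z_{k-1}}(x_k^z)=\theta_k\cdot\xi_k-\varphi_{k-1}\circ\pi_k+o(1)\big(\|\varphi_k\|_{L^\infty}+\|\varphi_{k-1}\|_{C^1}\big).
\end{equation}
In a fixed tubular neighbourhood of $\Sigma_{k-1}$, the signed distance is a $C^1$ function of the point and of $u_{k-1}$. There \eqref{lindist} holds pointwise and uniformly. This covers all of $\Sigma_k$ for large $k$, with estimates independent of $k$.

Consider one of the finitely many other values of $k$, and a point $q$ outside the tubular neighbourhood. Let $x_{k-1}^z(y)$ be a foot of $x_k^z(q)$, chosen as close as possible to $\pi_k(q)$. Then
\[
\dist(x_k^{z'}(q),\bd E_{k-1}^{z'})-\dist(x_k^z(q),\bd E_{k-1}^z)\le|x_k^{z'}(q)-x_{k-1}^{z'}(y)|-|x_k^z(q)-x_{k-1}^z(y)|.
\]
Exchanging $z$ and $z'$ gives a bound from below. We expand both bounds to first order. The error in \eqref{lindist} is then at most $\|\varphi_k\|_{L^\infty}+\|\varphi_{k-1}\|_{C^1}$ times a bounded function of $q$, which tends to $0$ in measure by \eqref{feet}. This proves \eqref{lindist}.

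Finally, \eqref{EL} gives $\nabla H_k=-(\theta_k-(\theta_k\cdot\nu_k)\nu_k)/h$ almost everywhere on $\Sigma_k$, whatever the choice of the foot. So the tangential part of $\xi_k$ drops out when we subtract the equations \eqref{EL} for $z$ and $z'$, and \eqref{lin} follows.

At level $0$, if $\gamma=g'-g$, we have $\varphi_0=\mathcal I\gamma+o(1)\|\gamma\|$ in $C^1$, where
\[
\mathcal I\gamma:=\big(\gamma+Dt(g^0)\gamma\big)\,\bar\nu\cdot\nu_0 .
\]
The range of $\mathcal I$ is dense in the space of continuous functions with zero mean on $\Sigma_0$.

\textbf{Step 3.} (The index is negative) For $\rho>1$, let $W$ be the space of sequences $(\varphi_k,\ell_k)\in W^{2,p}(\Sigma_k)\times\R$, $k\ge1$, with finite norm $(\sum_k\rho^{-2k}\|(\varphi_k,\ell_k)\|^2)^{1/2}$. Define $V$ in the same way, with $L^p$ in place of $W^{2,p}$. Consider the bounded operator $\mathcal A:X\times W\to V$,
\[
\mathcal A\big(\gamma,(\varphi_k,\ell_k)\big):=\Big(L_k\varphi_k-\frac{\varphi_{k-1}\circ\pi_k}h-\ell_k,\ \int_{\Sigma_k}\varphi_k\Big)_{k\ge1},\qquad\varphi_0:=\mathcal I\gamma .
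\]
We show that, for a suitable $\rho$, the restriction $\mathcal A|_W$ is Fredholm with negative index.

Each map $(\varphi,\ell)\mapsto(L_k\varphi-\ell,\int\varphi)$ has index $0$, and each coupling between consecutive levels is compact. So we may discard finitely many levels. For large $k$ the operator is arbitrarily close in norm to the one with $\Sigma_k=\bd E_\infty$ and $\pi_k=\mathrm{id}$. After eliminating the constants, the latter becomes
\[
(\varphi_k)\mapsto\big((I+hJ)\varphi_k-\varphi_{k-1}\big),\qquad\varphi_0=0,
\]
on functions with zero mean. Here $J$ is the self-adjoint operator associated with $\delta^2P(E_\infty)$ on such functions.

Let $\alpha_1\le\alpha_2\le\dots$ be the eigenvalues of $I+hJ$. The set $E_\infty$ solves \eqref{scheme} with itself as datum, and the second variation of that problem is $J+I/h$. Hence $\alpha_1\ge0$. Since $E_\infty$ is unstable, $\alpha_1<1$. Choose $\rho>1$ with $\rho\alpha_1<1$ and $\rho\alpha_i\ne1$ for all $i$.

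On each eigendirection with $\rho\alpha_i<1$, the operator is conjugate to $\alpha_i-\rho^{-1}\mathsf S$, where $\mathsf S$ is the right shift on $\ell^2$. This operator has index $-1$. On the complement of these finitely many directions, $(I+hJ)^{-1}$ has spectral radius less than $\rho$, and the operator is inverted by a Neumann series. So the index of $\mathcal A|_W$ is at most $-1$.

\textbf{Step 4.} ($\mathcal A$ is surjective) The range of $\mathcal A$ contains that of $\mathcal A|_W$, so it is closed and has finite codimension. A functional that annihilates it is a sequence $(w_k,c_k)\in L^{p'}(\Sigma_k)\times\R$. Varying $\varphi_k$ gives \eqref{adjoint}. Varying $\gamma$ shows that $\psi_0$ is a constant multiple of $\Hn|_{\Sigma_0}$. By Theorem~\ref{thm:adjoint}, the functional is zero.

Therefore there is a finite dimensional subspace $Y\subset X$ such that $\mathcal A:Y\times W\to V$ is surjective. By Step 3, its kernel $\mathcal K$ satisfies $\dim\mathcal K\le\dim Y-1$.

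\textbf{Step 5.} (Proof of the claim) Let $\Pi$ be a bounded projection of $Y\times W$ onto $\mathcal K$. Then $\|v\|\le C(\|\Pi v\|+\|\mathcal Av\|)$ for all $v\in Y\times W$. Let $z,z'$ belong to a small closed neighbourhood $\mathcal U$ of $z^0$ in $\mathcal Z'$, and assume $g'-g\in Y$. The difference $v=(g'-g,(\varphi_k,\ell_k))$ is bounded in $k$, so it belongs to $Y\times W$. By \eqref{lin}, $\|\mathcal Av\|\le o(1)\|v\|$. Hence
\[
\|g'-g\|\le C\|\Pi v\|
\]
if $\mathcal U$ is small enough. The projection of $\mathcal U$ to $\mathcal X$ therefore meets each translate of $Y$ in a Lipschitz image of a subset of $\mathcal K$. Such a set has empty interior in that translate. So the projection of $\mathcal U$ has empty interior in $\mathcal X$. It is closed by properness, and the claim is proved.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:torus} ii)]
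The unstable critical sets are covered by the interiors of countably many neighbourhoods $\mathcal N_i$ as above. If some flow starting from $E_0$ has an unstable limit, then $E_0\in\mathcal B(\mathcal N_i,K)$ for some $i$ and $K$. By Proposition~\ref{prop:avoid}, these data form a meagre subset of $\mathcal S_m$.

Suppose that a stable set has a disconnected boundary. Testing $\delta^2P$ with a locally constant function that has zero mean and vanishes nowhere gives $A\equiv0$. The boundary is then a union of parallel flat tori. For $N=2$, a connected boundary of constant curvature is a circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the theorem of \cite{MPS}, every flow converges exponentially fast to a union of $j\ge1$ equal balls. Its perimeter decreases to $j^{1/N}P(B)$, where $B$ is a ball of volume $m$. If $j\ge2$, the limit is unstable, by the test function just used. As in the previous proof, the initial data of such flows form a meagre subset of $\mathcal S_m$.

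These data are exactly the sets from which there starts a flow with $P(E_k)\ge2^{1/N}P(B)$ for all $k$. By the remark after Proposition~\ref{prop:known}, they form a closed set. Since $\mathcal S_m$ is a Baire space, its complement is open and dense.
\end{proof}

\section{The two-dimensional case}\label{sec:two}

It remains to prove Proposition~\ref{prop:nc} for $N=2$. In this case the descendants of a good arc and the adjoint variables solve a system of ordinary differential equations. The curvature of the arc enters this system as a control.

\begin{proof}[Proof of Proposition \ref{prop:nc} for $N=2$]
Parametrize $\Good_k$ near a given point by arclength $y$. Let $\mathbf t$ be the tangent and $\kappa$ the curvature, so that $\nu_k'=\kappa\mathbf t$. By roughness, $\kappa$ is not of class $C^{s_k-1}$ on any interval. Consequently,
\begin{equation}\label{split}
F_0,F_1\in C^{s_k-1},\quad F_0+\kappa F_1=0\text{ on an interval}\qquad\Longrightarrow\qquad F_0=F_1=0 .
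\end{equation}

\textbf{Step 1.} (The differential system) Consider one child, at signed distance $d$. Orient the arc it describes by increasing $y$, and write its unit tangent as $\cos\alpha\,\mathbf t+\sin\alpha\,\nu_k$, with $|\alpha|<\pi/2$. Let $\varepsilon$ be the sign of $\nu_{k+1}\cdot\nu_k$, and set $e=\varepsilon/h$. By \eqref{EL}, the curvature of the arc for this orientation is $\chi=\varepsilon\lambda_{k+1}-ed$. Its arclength $\tau$ satisfies
\[
\tau'=(1+d\kappa)\sec\alpha,\qquad d'=\tau'\sin\alpha,\qquad\alpha'=\kappa-\chi\tau' .
\]
Let $w=w_{k+1}$ and $v=\bd_\tau w$. By \eqref{adjoint} and \eqref{density} at level $k+1$,
\[
\bd_\tau v=(e\cos\alpha-\chi^2)w-\Psi_0-\chi\Psi_1,
\]
where $\Psi_0,\Psi_1$ are smooth functions of the variables $(d,\alpha,w)$ of the children of this child.

We attach variables $(d,\alpha,w,v)$ in this way to all the descendants of the given point. By \eqref{wreg}, they are all $C^{s_k-1}$ functions of $y$. Let $\mathscr A$ be the algebra of smooth functions of finitely many of these variables. The equations above, applied generation by generation, define two derivations $\mathsf X,\mathsf Y$ of $\mathscr A$ such that
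\[
g'=\mathsf Xg+\kappa\,\mathsf Yg\qquad\text{along the curve, for every }g\in\mathscr A .
\]
They act separately on the block of variables of each child and its descendants. On one block,
\[
\mathsf X=\sec\alpha\,\mathsf T,\qquad\mathsf Y=d\,\mathsf X+\bd_\alpha,
\]
\[
\mathsf T=\sin\alpha\,\bd_d-\chi\bd_\alpha+v\bd_w+\big[(e\cos\alpha-\chi^2)w-\Psi_0-\chi\Psi_1\big]\bd_v+\mathsf U+\chi\mathsf V .
\]
Here $\mathsf U$ and $\mathsf V$ are, up to a sign, the derivations $\mathsf X$ and $\mathsf Y$ of the child. They act only on the variables of later generations, and their coefficients depend only on those variables.

Let $\mathscr J\subset\mathscr A$ be the ideal of functions that vanish along the curve near the given point. By \eqref{split}, $\mathscr J$ is invariant under $\mathsf X$ and $\mathsf Y$, and hence under their brackets. Put $b=w\sec\alpha$, and let $j=1,\dots,J$ label the children. By \eqref{density}, the assumption reads $\sum_jb_j(1+d_j\kappa)=c$. So \eqref{split} gives $\sum_jb_j-c\in\mathscr J$, and therefore
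\begin{equation}\label{inJ}
\sum_j(\mathsf Xb)_j\in\mathscr J,\qquad\text{where}\quad\mathsf Xb=v\sec^2\alpha-\chi w\sec^2\alpha\tan\alpha .
\end{equation}

\textbf{Step 2.} (Brackets) Using $\bd_d\chi=-e$, we compute on each block
\[
\mathsf D:=[\mathsf Y,\mathsf X]=\bd_d-ew\tan\alpha\,\bd_v,\qquad[\mathsf D,\mathsf X]=e\,\mathsf Z,\qquad[\mathsf D,\mathsf Y]-\mathsf X=e\,(d\,\mathsf Z+\mathsf Q),
\]
where
\[
\mathsf Z=\sec\alpha\Big(\bd_\alpha-w\tan\alpha\,\bd_w+\big[v\tan\alpha+(2-\sec^2\alpha)\chi w+\Psi_1\big]\bd_v-\mathsf V\Big),\qquad\mathsf Q=b\sec\alpha\,\bd_v .
\]
One checks directly that
\[
\mathsf Zd=\mathsf Qd=0,\qquad\mathsf Zb=\mathsf Qb=0,\qquad\mathsf Z(\sin\alpha)=1,\qquad[\mathsf Z,\mathsf Q]=0 .
\]
Moreover, $\mathsf Q\mathsf Xb=b\sec^3\alpha$ and $\mathsf Q^2\mathsf Xb=0$.

\textbf{Step 3.} (Separation of the sheets) Let $r=2J-1$ and $0\le q\le r$. Apply to \eqref{inJ} the derivation $[\mathsf D,\mathsf Y]-\mathsf X$ exactly $q$ times, and the derivation $[\mathsf D,\mathsf X]$ exactly $r-q$ times. By Step 2, at the given point,
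\[
\sum_{j=1}^Je_j^r\Big(d_j^q\,(\mathsf Z^r\mathsf Xb)_j+q\,d_j^{q-1}\big(\mathsf Z^{r-1}(b\sec^3\alpha)\big)_j\Big)=0,\qquad q=0,\dots,2J-1 .
\]
The numbers $d_j$ are distinct, so this confluent Vandermonde system is invertible. Hence $\mathsf Z^{r-1}(b\sec^3\alpha)=0$ for each child. In terms of $\varsigma=\sin\alpha$,
\[
\mathsf Z^{r-1}(b\sec^3\alpha)=b\,\frac{\mathrm d^{2J-2}}{\mathrm d\varsigma^{2J-2}}(1-\varsigma^2)^{-3/2}.
\]
The function $(1-\varsigma^2)^{-3/2}$ is a power series in $\varsigma^2$ with positive coefficients, so its derivatives of even order are positive on $(-1,1)$. We conclude that $b=0$, and so $w=0$, at every child.
\end{proof}

\appendix
\section{Appendix}

We prove the fact used in Step 1 of Lemma~\ref{lem:reg}. Some care is needed because the boundaries involved are only known to be of class $C^2$.

\begin{lemma}\label{lem:ruled}
Let $E$ be a $C^2$ set, and let $S$ be a $C^2$ hypersurface disjoint from $\Cut(E)$. If $\nabla\sd_E$ is tangent to $S$ everywhere, then $H_S+\sd_E/h$ is not constant on $S$.
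\end{lemma}

\begin{proof}
Suppose that $H_S=\lambda-\sd_E/h$. The integral curves of the $C^1$ field $\nabla\sd_E$ are segments. So $S$ has a local $C^1$ parametrization
\[
X(z,t)=X_0(z)+t\theta(z),\qquad z\in U\subset\R^{n-1},\quad t\in(t_0,t_1),
\]
with $X_0(z)\in\bd E$, $\theta=\nu\circ X_0$ and $t=\sd_E$. If $n=1$, then $S$ is a segment and $H_S=0$, a contradiction. Assume $n\ge2$.

We have $\bd_iX=(I+tA)\bd_iX_0$, and these vectors are orthogonal to $\theta$. So the metric of $S$ is $\mathrm dt^2+g_{ij}\,\mathrm dz^i\mathrm dz^j$, with $g_{ij}$ quadratic in $t$. Let $D=\det(g_{ij})$. The vector $\mathbf P=\sqrt D\,\nu_S$ is, up to sign, the cross product of $\bd_1X,\dots,\bd_{n-1}X,\theta$, so it is a polynomial in $t$. The weak form of $\Delta_SX=-H_S\nu_S$ gives, for $\varphi\in C^1_c(U)$ and $t\in(t_0,t_1)$,
\begin{equation}\label{ruled}
\int_U\Big(\varphi\,\bd_t\sqrt D\ \theta-\sqrt D\,g^{ij}\bd_i\varphi\,\bd_jX\Big)\ud z=-\Big(\lambda-\frac th\Big)\int_U\varphi\,\mathbf P\ud z .
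\end{equation}

Shrink $U$ so that the restriction of $A$ to the span of the vectors $\bd_iX_0$ has constant rank $r$. Choose a continuous basis of this span that begins with a basis of the kernel. Since $A$ is symmetric, the only entries of $g$ that depend on $t$ are those of the last $r\times r$ block. That block equals $t^2c+O(t)$, with $c$ positive definite. It follows that $D$ has degree exactly $2r$ in $t$, and that $\mathbf P$ has degree $r$, with a continuous leading coefficient $\mathbf P_r(z)\ne0$. It also follows that $g^{ij}\bd_jX=O(1)$ as $|t|\to\infty$ in $\mathbb C$.

Shrink $U$ once more, so that the zeros of the polynomials $D(z,\cdot)$ stay away from a fixed simply connected complex domain containing a subinterval of $(t_0,t_1)$ and a half-line. Both sides of \eqref{ruled} extend holomorphically to this domain, so they agree there. Along the half-line the left-hand side is $O(|t|^r)$. The right-hand side is $h^{-1}t^{r+1}\int_U\varphi\,\mathbf P_r\ud z+O(|t|^r)$. Choosing $\varphi$ with $\int_U\varphi\,\mathbf P_r\ud z\ne0$ gives a contradiction.
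\end{proof}

\end{document}
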